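\documentclass{amsart}
\usepackage{amssymb,enumerate,fullpage}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
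\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bmu}{\pmb{\mu}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of the root stack valuative criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the root stack valuative criterion for good moduli spaces, due to Bejleri, Inchiostro and Satriano. The proof starts from the exactness of global sections, is the same in all characteristics, and uses no structure theory of stacks or of algebraic groups. Their criterion for reductive gerbes follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the following theorem of Bejleri, Inchiostro and Satriano \cite[Theorem 1.1]{BIS}.

\begin{theorem}\label{thm:main}
Let $\cX$ be an Artin stack of finite type over a locally Noetherian scheme $S$, with affine diagonal and with a good moduli space $\cX\to X$. Let $R$ be a DVR, $K$ its fraction field and $k$ its residue field. For every commutative diagram
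\[
\xymatrix@R=3em@C=4em{
\Spec K \ar[rr]^-{x} \ar@{^{(}-->}[d] \ar[dr] & & \cX \ar[d]\\
\sqrt[n]{\Spec R} \ar@{-->}[r] \ar@{-->}[urr]_(.65){f} & \Spec R \ar[r] & X
}
\]
of solid arrows, there are an integer $n\geq 1$ and a morphism $f$ making the whole diagram commute. Furthermore, $f$ can be chosen to send the closed point of $\sqrt[n]{\Spec R}$ to the closed point of $\cX\times_X\Spec k$.
\end{theorem}

Good moduli spaces \cite{Alper} are an intrinsic version of GIT quotients by linearly reductive groups. That $x$ extends after some extension of $R$ is the semistable reduction theorem, proved in \cite[Theorem 4.1]{Seshadri} and \cite[Lemma 5.3]{Mumford} for GIT quotients and in \cite[Theorem A.8]{AHLH} for stacks. A root stack changes neither $K$ nor $k$, which is what makes Theorem \ref{thm:main} useful in arithmetic; see \cite[\S1.1]{BIS} for applications. The case of tame stacks is due to Bresciani and Vistoli \cite{BV}, and has been extended to log regular bases by Mehidi \cite{Mehidi}.

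To our knowledge, the only earlier proof of the full statement is that of \cite{BIS}. It first degenerates $x$ to a polystable point, using the local structure theorem \cite{AHR}, a form of Kempf's theorem \cite{Kempf} over imperfect fields, and a pushout. It then reduces to a gerbe by canonical reduction of stabilizers \cite{ER} and the tame case. Finally it treats gerbes over henselian rings by non-abelian cohomology. Alper and Halpern-Leistner \cite[\S4.2]{AHL} describe a different route, through the Bruhat--Tits fixed point theorem, to a weaker statement.

The proof below uses none of these results. We may assume that $X=\Spec R$. Since $\cX$ has affine diagonal, a morphism $\Spec R[\pi^{1/n}]\to\cX$ extending $x$ is the relative spectrum of a subalgebra of $x_*\cO\otimes_K K(\pi^{1/n})$, where $\pi$ is a uniformizer. We build this subalgebra as one builds a valuation ring inside a field: we keep enlarging it, subject to the condition that its global sections stay integral over $R$. One such enlargement makes a given nonzero ideal principal, generated by a rational power of $\pi$ (Lemma \ref{lem:principal}). Finitely many make a given torsion-free module globally generated (Proposition \ref{prop:generation}). We apply this to one module, which generates the algebra of functions on a smooth cover of $\cX$, and conclude by descent.

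\begin{remark}
The individual steps have well-known ancestors. Lemma \ref{lem:hilbert} is Hilbert's argument for the finite generation of invariants. Rescaling by a power of $\pi$ until some invariant becomes a unit is the classical mechanism of semistable reduction in GIT. Applied to an ideal, it is a version with roots of the saturated blowup of Edidin and Rydh \cite[Definition 3.2]{ER}, which goes back to Kirwan \cite{Kirwan}. Improving a module by blowing up ideals is the idea of flattening \cite{RG}. What we add is to perform these steps inside $x_*\cO$ and to aim them at a smooth cover, so that stabilizers never have to be examined.

In \cite{BIS} the last assertion of Theorem \ref{thm:main} is stated when $x$ is closed in its fiber. We have no use for that hypothesis; it can also be removed by following the proof of \cite[Proposition 3.2]{BIS}.
\end{remark}

In \cite{BIS}, Theorem \ref{thm:main} is deduced from a statement about gerbes, which need not have a good moduli space. We reverse this implication and recover \cite[Theorem 1.3]{BIS} as well.

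\begin{theorem}\label{thm:gerbe}
Let $\cG\to\sqrt[m]{\Spec R}$ be a gerbe which is fppf locally the classifying stack of a reductive group scheme. Assume that the orders of the Weyl groups of the geometric fibers are invertible in $R$. Then every section of $\cG$ over $\Spec K$ extends to a morphism $\sqrt[n]{\Spec R}\to\cG$ over $\sqrt[m]{\Spec R}$, for some multiple $n$ of $m$.
\end{theorem}

\subsection{Conventions}
As in \cite{Alper}, algebraic spaces are quasi-separated, and a good moduli space is a quasi-compact $S$-morphism $\phi\colon\cX\to X$ to an algebraic space such that $\phi_*$ is exact on quasi-coherent sheaves and $\cO_X=\phi_*\cO_\cX$. All sheaves, modules, ideals and algebras on a stack are quasi-coherent. Unadorned tensor products are over $\cO_\cX$. Reductive group schemes are smooth and affine with connected fibers.

We fix a uniformizer $\pi$ of $R$ and a compatible system of powers $\pi^q$, $q\in\Q$, in an algebraic closure of $K$. The ring $R_n=R[\pi^{1/n}]\cong R[t]/(t^n-\pi)$ is a DVR, and we write $K_n$ for its fraction field. The field
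\[
L=\bigcup_n K_n=\bigoplus_{q\in\Q/\Z}\pi^qK
\]
is graded by $\Q/\Z$. The valuation of $K$ extends to $v\colon L\to\Q\cup\{\infty\}$, with $v(\pi)=1$ and $v(0)=\infty$. The grading of $R_n$ by $\frac1n\Z/\Z$ is an action of $\bmu_n$, and the root stack is $\cR_n=\sqrt[n]{\Spec R}=[\Spec R_n/\bmu_n]$.

\section{Sheaves on a stack with a good moduli space}\label{sec:sheaves}

In this section we fix the setting and recall the facts that we need. Until the end of Section \ref{sec:affine}, $\cX$ is an Artin stack of finite type over $R$ with affine diagonal, and $\cX\to\Spec R$ is a good moduli space. In other words,
\[
\Gamma=\Gamma(\cX,-)\ \text{ is exact}\qquad\text{and}\qquad\Gamma(\cO_\cX)=R.
\]
We also fix an $R$-morphism $x\colon\Spec K\to\cX$ and put $\cK=x_*\cO_{\Spec K}$. The following facts are standard.

\begin{enumerate}
\item[(F1)] Since $\cX$ is quasi-compact and quasi-separated, $\Gamma$ commutes with direct sums and filtered colimits. Thus $\Gamma(\cF[1/\pi])=\Gamma(\cF)[1/\pi]$ and, by exactness, $\Gamma(\sum_i\cF_i)=\sum_i\Gamma(\cF_i)$ for any family of subsheaves $\cF_i\subset\cF$.
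\item[(F2)] Every sheaf on the Noetherian stack $\cX$ is the filtered union of its coherent subsheaves \cite[Proposition 15.4]{LMB}. Hence every $\cO_\cX$-algebra of finite type is generated by a coherent subsheaf.
\item[(F3)] Every morphism from an affine scheme to $\cX$ is affine, because the diagonal is. In particular $\Spec_\cX\cK=\Spec K$, and $x_*$ is an equivalence from $K$-vector spaces to $\cK$-modules, with inverse $\Gamma$. The $\cO_\cX$-algebra $\cK$ is of finite type, because $K=R[1/\pi]$ is of finite type over $R$.
\end{enumerate}

\begin{lemma}\label{lem:hilbert}
Let $\cS=\bigoplus_{d\geq0}\cS_d$ be a graded $\cO_\cX$-algebra of finite type. Then the $\Gamma(\cS_0)$-algebra $\bigoplus_{d\geq 0}\Gamma(\cS_d)$ is generated by finitely many elements $s_i\in\Gamma(\cS_{d_i})$ with $d_i\geq1$.
\end{lemma}

\begin{proof}
Consider the ideal of $\cS$ generated by all $\Gamma(\cS_d)$ with $d\geq1$. As $\Spec_\cX\cS$ is Noetherian, finitely many of these sections, say $s_i\in\Gamma(\cS_{d_i})$, generate it. For $d\geq1$, every $s\in\Gamma(\cS_d)$ is therefore a section of the image of $(s_i)_i\colon\bigoplus_i\cS_{d-d_i}\to\cS_d$. By exactness, $s=\sum_i a_is_i$ with $a_i\in\Gamma(\cS_{d-d_i})$. The lemma follows by induction on $d$.
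\end{proof}

\section{Models}

We now introduce the algebras that we will enlarge. They all lie in
\[
\cL=\cK\otimes_KL=\bigoplus_{q\in\Q/\Z}\pi^q\cK,
\]
whose ring of global sections is $L$. A subsheaf of $\cL^{\oplus N}$ is \emph{homogeneous} if it is a graded subsheaf for this $\Q/\Z$-grading. We keep track of the grading only to obtain $\bmu_n$-equivariance at the end.

\begin{definition}
A \emph{model} is a homogeneous $\cO_\cX$-subalgebra $\cB\subset\cL$ of finite type such that $v\geq0$ on $\Gamma(\cB)\subset L$. It is \emph{full} if $\cK\subset\cB[1/\pi]$. A \emph{fractional ideal} of $\cB$ is a homogeneous $\cB$-submodule $\cI\subset\cL$ of finite type. Its \emph{order} is
\[
w(\cI)=\inf\bigl\{\,v(s)/d \;:\; d\geq1,\ s\in\Gamma(\cI^d)\,\bigr\},
\]
where the powers $\cI^d$ are taken in $\cL$.
\end{definition}

Any model that contains a full model is full.

\subsection{Making an ideal principal}
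The following lemma is the main step of the proof.

\begin{lemma}\label{lem:principal}
Let $\cI$ be a fractional ideal of a model $\cB$.
\begin{enumerate}[(1)]
\item The infimum defining $w(\cI)$ is attained. In particular, $w(\cI)\in\Q\cup\{\infty\}$.
\item For every rational number $q\leq w(\cI)$, the algebra $\cB'=\cB[\pi^{-q}\cI]\subset\cL$ is a model.
\item If $q=w(\cI)<\infty$, then $\cI\cB'=\pi^q\cB'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{lem:hilbert} to $\bigoplus_{d\geq0}\cI^d$, where $\cI^0=\cB$. Let $s_i\in\Gamma(\cI^{d_i})$ be the resulting generators and put $c=\min_i v(s_i)/d_i$, with $c=\infty$ if there are none. Every $s\in\Gamma(\cI^d)$ is a $\Gamma(\cB)$-linear combination of monomials $\prod_i s_i^{e_i}$ with $\sum_i e_id_i=d$. Since $v\geq0$ on $\Gamma(\cB)$, we get $v(s)\geq cd$ for $d\geq 1$. Thus $w(\cI)=c$, and this value is attained by some $s_i$ or by $s=0$.

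(2) The algebra $\cB'=\sum_{d\geq0}\pi^{-qd}\cI^d$ is homogeneous and of finite type. By (F1), we have $\Gamma(\cB')=\sum_{d\geq0}\pi^{-qd}\Gamma(\cI^d)$. On this group $v\geq0$, because $q\leq w(\cI)$.

(3) By (1), there are $d\geq1$ and $s\in\Gamma(\cI^d)$ with $v(s)=qd$. Then $u=\pi^{-qd}s$ is a global section of the ideal $\pi^{-q}\cI\cB'$ of $\cB'$. As $v(u)=0$, the element $u^{-1}$ lies in some $R_n$ and so is integral over $R$. Therefore $u^{-1}\in R[u]\subset\Gamma(\cB')$, and $\pi^{-q}\cI\cB'$ is the unit ideal.
\end{proof}

\begin{example}
Let $\cX=B\bmu_r$, and let $x$ be the torsor $y^r=a$ for some nonzero $a\in R$. Then $\cK=K[y]/(y^r-a)$ with its $\bmu_r$-action, and $\cB=R[y]\subset\cK$ is a full model. For $\cI=y\cB$ we have $\Gamma(\cI^d)=a^{\lceil d/r\rceil}R$, so $w(\cI)=v(a)/r$. The lemma adjoins $y/\pi^{v(a)/r}$, an $r$-th root of a unit. This is the usual way of extending the torsor to $\cR_r$.
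\end{example}

\subsection{The first model}
The stack $\cX$ has exactly one closed point, and it lies over $\Spec k$. Indeed, by (F1) any two proper ideals of $\cO_\cX$ satisfy $\Gamma(\cJ_1+\cJ_2)=\Gamma(\cJ_1)+\Gamma(\cJ_2)\subset\pi R$. So any two nonempty closed substacks meet, and $V(\pi)$ is one of them. Let $\cJ\subset\cO_\cX$ be the ideal of the closed point, with its reduced structure.

\begin{lemma}\label{lem:first}
There is a full model $\cB$ such that $\cJ^e\cB\subset\pi\cB$ for some $e\geq1$.
\end{lemma}

\begin{proof}
Let $\cB_0$ and $\cI$ be the images of $\cO_\cX$ and $\cJ$ in $\cK$. By exactness, $\Gamma(\cB_0)=R$ and $\Gamma(\cI)\subset\pi R$. Thus $\cB_0$ is a model, and $\Gamma(\cI^d)\subset\pi R$ for all $d\geq1$. Since the infimum is attained, $w(\cI)>0$. Choose an integer $e\geq 1$ with $1/e\leq w(\cI)$. By Lemma \ref{lem:principal}(2), $\cB_1=\cB_0[\pi^{-1/e}\cI]$ is a model, and $\cI^e\subset\pi\cB_1$.

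By (F2) and (F3), the algebra $\cK$ is generated by a coherent subsheaf $\cE$. By Lemma \ref{lem:principal}(1) there is an integer $q\leq w(\cE\cB_1)$, and then $\cB=\cB_1[\pi^{-q}\cE\cB_1]$ is a model. It is full because $\cB[1/\pi]$ contains $\cE$, and $\cJ^e\cB=\cI^e\cB\subset\pi\cB$.
\end{proof}

\section{Affine models}\label{sec:affine}

In this section we show that a full model can be enlarged until its relative spectrum is the spectrum of a DVR.

\begin{theorem}\label{thm:affine}
Let $\cB$ be a full model. There are an integer $n\geq1$ and a model $\cC\supset\cB$ such that $\pi^{1/n}\in\Gamma(\cC)$, $\cC[1/\pi]=\cK\otimes_KK_n$, and the resulting morphism $\Spec_\cX\cC\to\Spec R_n$ is an isomorphism.
\end{theorem}

We first pass from ideals to modules, and then apply the result to a smooth cover of $\cX$.

\subsection{Global generation}

\begin{proposition}\label{prop:generation}
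Let $\cB$ be a full model and $\cM\subset\cL^{\oplus N}$ a homogeneous $\cB$-submodule of finite type. There is a model $\cC\supset\cB$ such that the $\cC$-module $\cM\cC\subset\cL^{\oplus N}$ is generated by its global sections.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $\cI\subset\cL$ be the image of $\cM$ under the last projection; it is a fractional ideal. If $\cI=0$, the induction hypothesis applies to $\cM$.

Otherwise $\cI[1/\pi]$ is a nonzero $\cK$-module, since $\cB$ is full. By (F1) and (F3), $\Gamma(\cI)[1/\pi]=\Gamma(\cI[1/\pi])\neq0$, so $q=w(\cI)$ is finite. Replace $\cB$ by the model $\cB'$ of Lemma \ref{lem:principal} and $\cM$ by $\cM\cB'$. We then have $\cI=\pi^q\cB$, a free $\cB$-module of rank one. By exactness, its generator $\pi^q$ lifts to a section $s\in\Gamma(\cM)$, and so
\[
\cM=\cN\oplus\cB s,\qquad\text{where }\ \cN=\ker(\cM\to\cI)\subset\cL^{\oplus(N-1)}.
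\]
The module $\cN$ is homogeneous, and it is of finite type because it is a quotient of $\cM$. By induction there is a model $\cC\supset\cB$ such that $\cN\cC$ is generated by global sections. Then so is $\cM\cC=\cN\cC+\cC s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:affine}}

\begin{proof}
Choose a smooth surjection $p\colon U\to\cX$ with $U$ an affine scheme. By (F3) the morphism $p$ is affine, so $\cA=p_*\cO_U$ is a flat $\cO_\cX$-algebra of finite type. By (F2) it is generated by a coherent subsheaf $\cF\subset\cA$.

\emph{Step 1: construction of $\cC$.}
By (F3), the image of $\cF\otimes\cK\to\cA\otimes\cK$ is isomorphic to $\cK^{\oplus N}$ for some $N$. Tensoring with $L$ over $K$ identifies the image of $\cF\otimes\cL\to\cA\otimes\cL$ with $\cL^{\oplus N}$, as a graded $\cL$-module. Let $\cM\subset\cL^{\oplus N}$ be the image of $\cF\otimes\cB$, and let $\cC$ be the model given by Proposition \ref{prop:generation}.

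Being of finite type, $\cC$ lies in $\cK\otimes_KK_n$ for some $n$. Replace $\cC$ by $\sum_{i=0}^{n-1}\pi^{i/n}\cC$, which is a model by (F1). The module $\cM\cC$ is still generated by global sections. Now $\pi^{1/n}\in\Gamma(\cC)$, and $\cC[1/\pi]=\cK\otimes_KK_n$ because $\cC$ is full.

Since $\cA$ is flat, $\cA\otimes\cC$ is a subsheaf of $\cA\otimes\cL$. It is the $\cC$-subalgebra generated by $\cM\cC$, so it is generated over $\cC$ by global sections. Writing $D=\Gamma(\cA\otimes\cC)$, we conclude that the map of $\cC$-algebras
\[
\theta\colon D\otimes_{R_n}\cC\longrightarrow\cA\otimes\cC
\]
is surjective.

\emph{Step 2: descent.}
The stack $\cY=\Spec_\cX\cC$ is of finite type over $R_n$, and it is flat over $R_n$ because $\cC\subset\cL$ has no $\pi$-torsion. Its generic fiber is $\Spec_\cX(\cK\otimes_KK_n)=\Spec K_n$. Its special fiber is nonempty because $\pi^{-1}\notin\Gamma(\cC)$. The fiber product $V=U\times_\cX\cY$ is affine over $U$, so $V=\Spec D$, and $V\to\cY$ is smooth and surjective. Hence $V\to\Spec R_n$ is an fppf cover.

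The relative spectrum of $\theta$ is the graph
\[
V\longrightarrow V\times_{R_n}\cY
\]
of $V\to\cY$. It is an isomorphism after inverting $\pi$, since the generic fiber of $\cY$ is $\Spec K_n$. The source of $\theta$ has no $\pi$-torsion, since $D$ and $\cC$ are flat over $R_n$. So $\theta$ is injective, and by Step 1 it is an isomorphism. The projection $V\times_{R_n}\cY\to V$ is a left inverse of the graph, so it is an isomorphism too. Thus $\cY\to\Spec R_n$ becomes an isomorphism over an fppf cover, and is therefore an isomorphism.
\end{proof}

\section{Proofs of the main theorems}

It remains to take the quotient by $\bmu_n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The morphism $\cX\to X$ is of finite type and has affine diagonal. Any base change of a good moduli space along a morphism of algebraic spaces is a good moduli space \cite[Proposition 4.7(i)]{Alper}. After replacing $\cX$ by $\cX\times_X\Spec R$, we are therefore in the setting of Section \ref{sec:sheaves}. Take $\cB$ and $e$ as in Lemma \ref{lem:first}, and then $\cC\supset\cB$ and $n$ as in Theorem \ref{thm:affine}.

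As $\cC$ is homogeneous, it is a $\frac1n\Z/\Z$-graded algebra over $\cO_\cX\otimes_RR_n$, that is, a $\bmu_n$-equivariant algebra on $\cX\times_R\Spec R_n$. It thus descends to an algebra on $\cX\times_R\cR_n$, whose relative spectrum we denote by
\[
(g,h)\colon\overline{\cY}\longrightarrow\cX\times_R\cR_n.
\]
The base change of $h$ along the fppf cover $\Spec R_n\to\cR_n$ is the isomorphism $\Spec_\cX\cC\to\Spec R_n$. Hence $h$ is an isomorphism, and we define the $R$-morphism $f=g\circ h^{-1}\colon\cR_n\to\cX$.

Over $\Spec K=[\Spec K_n/\bmu_n]$, the descended algebra is the degree zero part of $\cC[1/\pi]=\cK\otimes_KK_n$, which is $\cK$. So $f$ restricts to $x$. Finally, $\cJ^e\cC\subset\pi\cC$, so every point of $\Spec_\cX\cC$ at which $\pi$ vanishes maps into $V(\cJ)$. Hence $f$ sends the closed point of $\cR_n$ to the closed point of $\cX$.
\end{proof}

For Theorem \ref{thm:gerbe} we reduce to the normalizer of a maximal torus. For torsors this device is classical \cite[III.2.2]{Serre}, and it is used in \cite[\S4]{BIS}; here we apply it to the gerbe itself. We need three facts about a reductive group scheme $G$. Its maximal tori are parametrized by a smooth scheme surjecting onto the base, which is $G/N_G(T)$ when $G$ has a maximal torus $T$ \cite[Theorem 3.2.6]{Conrad}. The Weyl group $N_G(T)/T$ is finite \'etale \cite[Proposition 3.2.8]{Conrad}. Over any field, $G$ has a maximal torus, by a theorem of Grothendieck \cite[Theorem A.1.1]{Conrad}.

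\begin{proof}[Proof of Theorem \ref{thm:gerbe}]
Let $\cT$ be the stack of pairs $(\xi,T)$, where $\xi$ is an object of $\cG$ and $T$ is a maximal torus in the automorphism group scheme of $\xi$ relative to $\cR_m$. The morphism $\cT\to\cG$ is representable, so $\cT$ is algebraic. By Grothendieck's theorem, the given $K$-point of $\cG$ lifts to $\cT$.

Locally for the fppf topology on $\cR_m$, we have $\cG=BG$, where $G$ has a split maximal torus $T$ with constant Weyl group $W$. There $\cT=[(G/N)/G]=BN$, with $N=N_G(T)$. The group $N$ is smooth and affine. Taking $N$-invariants is exact, since it amounts to taking the weight zero part for $T$ and then averaging over $W$. By descent and flat base change, $\cT\to\cR_m$ is of finite type with affine diagonal, and its pushforward is exact and preserves the structure sheaf. The same holds for $\cR_m\to\Spec R$, and hence for $\cT\to\Spec R$.

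Theorem \ref{thm:main} applied to $\cT$ now gives an $R$-morphism $\cR_n\to\cT\to\cG$ extending the given point. The composite $\cR_n\to\cR_m$ corresponds to an effective Cartier divisor $E$ on $\cR_n$ with $mE=\operatorname{div}(\pi)$. Pulling back to the DVR $R_n$ shows that $m$ divides $n$ and that $E$ is cut out by $\pi^{1/m}$. So this composite is the natural map of root stacks.
\end{proof}

\end{document}
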